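# A linear-algebra proof of the Bugeaud–Zhang transference theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Zhang proved the power series analogue of the Bugeaud–Laurent theorem, which relates the inhomogeneous Diophantine exponents of a matrix to the homogeneous exponents of its transpose. We give a short proof of the full theorem using only finite-dimensional linear algebra and the first Borel–Cantelli lemma. It needs no geometry of numbers, no Dirichlet theorem and no best approximation sequences. The same method gives short proofs of their Kronecker theorem and their Hausdorff dimension theorems.

## 1. Introduction

Let $R=\mathbb F_q[z]$ and $K=\mathbb F_q((z^{-1}))$. For a vector $v$ over $K$, let $\deg v$ be the largest degree of a coordinate, with $\deg 0=-\infty$, and put $\|v\|=q^{\deg v}$. Let $\langle v\rangle\in\{0,q^{-1},q^{-2},\dots\}$ be the distance from $v$ to the nearest polynomial vector.

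Let $A$ be an $n\times m$ matrix over $K$ and let $\theta\in K^n$. Consider the system

$$\langle Ax-\theta\rangle\le H^{-w},\qquad \|x\|\le H,\qquad x\in R^m. \tag{1}$$

The exponent $\omega(A,\theta)$ is the supremum of the $w$ for which (1) is solvable for arbitrarily large $H$. The exponent $\widehat\omega(A,\theta)$ is the supremum of the $w$ for which it is solvable for all large $H$. Taking $\theta=0$ and requiring $x\ne0$ defines $\omega(A)$ and $\widehat\omega(A)$. All these exponents lie in $[0,\infty]$. We set $1/\infty=0$ and $1/0=\infty$.

**Theorem 1** (Bugeaud–Zhang [BZ, Theorem 1.2]). *Let $A$ be any $n\times m$ matrix over $K$.*

*(a) For every $\theta\in K^n$,*
$$\omega(A,\theta)\ge\frac1{\widehat\omega(A^T)},\qquad \widehat\omega(A,\theta)\ge\frac1{\omega(A^T)}.$$

*(b) For Haar-almost every $\theta\in K^n$, both inequalities are equalities.*

*(c) If $\theta\notin AR^m+R^n$, then $\widehat\omega(A,\theta)\le\omega(A)$.*

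### Previous work

Over $\mathbb R$, parts (a) and (b) are due to Bugeaud and Laurent [BL]. They were extended to weighted exponents by Chow, Ghosh, Guan, Marnat and Simmons [CGGMS], and to general approximating functions by Moshchevitin and Neckrasov [MN]. These proofs use transference theorems from the geometry of numbers.

Over $K$, the only proof I know is the one in [BZ], which follows [BL]. Later papers such as [GG] and [BSZ] quote the result.

### What is new

The contribution is the proof. We express the four exponents in (a) as upper and lower limits of two sequences, and show that these sequences nearly coincide for a random target (Lemma 3). The table compares the ingredients.

| Part | Proof in [BZ] | Proof here |
|---|---|---|
| (a) | Mahler's theorem on successive minima, an analogue of a theorem of Cassels, and a transference lemma deduced from it | The solvability criterion for a finite linear system |
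| (b) | Dirichlet's theorem, best approximation vectors, a quoted measure estimate, Borel–Cantelli, and a separate argument for each exponent | Linear independence of $y,zy,\dots,z^ky$ and Borel–Cantelli, for both exponents at once |
| (c) | Kronecker's theorem, a second best approximation sequence, and subtraction of two solutions | Subtraction of two solutions |

Section 2 is the entire proof. It needs no separate treatment of infinite exponents. It also dispenses with the standing assumption of [BZ] that $A^TR^n+R^m$ has rank $m+n$. Section 3 is a supplement that recovers other theorems of [BZ].

Several ideas are borrowed. The residue pairing used below is classical. Bank, Nesharim and Pedersen [BNP], following Davenport and Lewis, treat inhomogeneous approximation over $K$ as a linear system in the coefficients in order to construct badly approximable targets. The use of Borel–Cantelli in (b) and the subtraction in (c) come from [BL] and [BZ]. Formula (5) is an exact, dual counterpart of a lattice-counting estimate of Kim and Neckrasov [KN] over $\mathbb R$.

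## 2. Proof of Theorem 1

For integers $s\ge1$ and $t\ge0$, put

$$S(s,t)=\{\theta\in K^n:\ \langle Ax-\theta\rangle<q^{-s}\text{ for some }x\in R^m\text{ with }\deg x<t\},$$

$$N(s,t)=\{y\in R^n:\ \deg y<s,\ \langle A^Ty\rangle<q^{-t}\}.$$

As $t$ grows, the set $S(s,t)$ increases and the $\mathbb F_q$-vector space $N(s,t)$ decreases. With $\min\emptyset=\infty$, define

$$\tau_\theta(s)=\min\{t:\theta\in S(s,t)\},\qquad \tau(s)=\min\{t:N(s,t)=\{0\}\}.$$

Thus $q^{-\tau(s)}$ is the least value of $\langle A^Ty\rangle$ over nonzero $y\in R^n$ with $\deg y<s$.

### Step 1. Rewriting the definitions

We have

$$\widehat\omega(A^T)=\liminf_{s\to\infty}\frac{\tau(s)}s,\qquad \omega(A^T)=\limsup_{s\to\infty}\frac{\tau(s)}s, \tag{2}$$

$$\frac1{\omega(A,\theta)}=\liminf_{s\to\infty}\frac{\tau_\theta(s)}s,\qquad \frac1{\widehat\omega(A,\theta)}=\limsup_{s\to\infty}\frac{\tau_\theta(s)}s. \tag{3}$$

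Indeed, fix $w>0$. For $q^{s-1}\le H<q^s$, the homogeneous system for $A^T$ has a nonzero solution if and only if $\tau(s)\ge w\log_qH$. The right side is $ws+O(1)$, which gives (2). For $q^s<H^w\le q^{s+1}$, system (1) is solvable if and only if $\tau_\theta(s)\le\log_qH+1$. The right side is $s/w+O(1)$, which gives (3).

### Step 2. Solving a linear system

Let $(u,v)\in\mathbb F_q$ be the coefficient of $z^{-1}$ in $u^Tv$. If $e_i$ is a standard basis vector, then $(z^{j-1}e_i,v)$ is the coefficient of $z^{-j}$ in $v_i$. Hence, for every integer $r\ge0$,

$$\langle v\rangle<q^{-r}\iff (u,v)=0\text{ for all polynomial vectors }u\text{ with }\deg u<r. \tag{4}$$

**Lemma 2.** *We have $\theta\in S(s,t)$ if and only if $(y,\theta)=0$ for all $y\in N(s,t)$.*

*Proof.* Let $Y=\{y\in R^n:\deg y<s\}$, a finite-dimensional space over $\mathbb F_q$. The linear forms $y\mapsto(y,Ax)$ on $Y$, with $x\in R^m$ and $\deg x<t$, make up a vector space $W$. By (4), $\theta\in S(s,t)$ if and only if the form $y\mapsto(y,\theta)$ belongs to $W$. By linear algebra, this holds if and only if that form vanishes on the common kernel of $W$. Since $(y,Ax)=(x,A^Ty)$, the common kernel is $N(s,t)$, again by (4). ∎

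Everything here depends only on $\theta$ modulo the countable group $R^n$. We may therefore use the Haar probability measure $\mu$ on $K^n/R^n$. Under $\mu$, the coefficients of the negative powers of $z$ in $\theta$ are independent and uniform in $\mathbb F_q$. Lemma 2 describes $S(s,t)$ by $\dim N(s,t)$ independent linear equations in these coefficients, so

$$\mu(S(s,t))=q^{-\dim N(s,t)}. \tag{5}$$

### Step 3. Comparing the two sequences

**Lemma 3.** *For all $\theta$ and $s$ we have $\tau_\theta(s)\le\tau(s)$. For all integers $s>k\ge0$ we have*

$$\mu\{\theta:\ \tau_\theta(s)<\tau(s-k)-k\}\le q^{-k-1}.$$

*Proof.* If $N(s,t)=\{0\}$, then $S(s,t)=K^n$ by Lemma 2. This is the first assertion.

The set in the second assertion is the increasing union of the sets $S(s,t)$ with $0\le t<\tau(s-k)-k$. For each such $t$ there is a nonzero $y\in N(s-k,t+k)$. Since $\langle zv\rangle\le q\langle v\rangle$ for every $v$, the vectors

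$$y,\ zy,\ \dots,\ z^ky$$

all lie in $N(s,t)$. They have distinct degrees, so they are linearly independent over $\mathbb F_q$. By (5), $\mu(S(s,t))\le q^{-k-1}$. ∎

### Step 4. Conclusion

**(a)** This follows from $\tau_\theta\le\tau$, (2) and (3).

**(b)** For large $s$, take $k_s=\lfloor2\log_qs\rfloor$ in Lemma 3, so that $q^{-k_s-1}\le s^{-2}$. By the Borel–Cantelli lemma, almost every $\theta$ satisfies

$$\tau(s-k_s)-k_s\le\tau_\theta(s)\le\tau(s)\qquad\text{for all large }s.$$

Here $k_s/s\to0$. Also, $s-k_s$ takes every large integer value, since it tends to infinity and increases by at most $1$ at each step. Hence $\tau_\theta(s)/s$ and $\tau(s)/s$ have the same lower limit and the same upper limit. Both equalities follow from (2) and (3).

**(c)** Let $0<w<\widehat\omega(A,\theta)$; if there is no such $w$, there is nothing to prove. By (3), for every large $s$ there is $x_s\in R^m$ with

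$$\deg x_s<s/w,\qquad \langle Ax_s-\theta\rangle\le q^{-s-1}.$$

Since $\theta\notin AR^m+R^n$, the sequence $(x_s)$ is not eventually constant. So $x=x_s-x_{s-1}$ is nonzero for infinitely many $s$. With $H=q^{s/w}$, the ultrametric inequality gives $\|x\|\le H$ and $\langle Ax\rangle\le q^{-s}=H^{-w}$. Thus $\omega(A)\ge w$.

This completes the proof of Theorem 1. ∎

## 3. Supplement: further theorems of Bugeaud and Zhang

### Kronecker's theorem

**Corollary 4** ([BZ, Theorem 1.1]). *Let $L=\{y\in R^n:A^Ty\in R^m\}$. Then $\inf_{x\in R^m}\langle Ax-\theta\rangle=0$ if and only if $y^T\theta\in R$ for all $y\in L$.*

*Proof.* The infimum is zero if and only if, for each $s$, we have $\theta\in S(s,t)$ for large $t$. For fixed $s$, the finite sets $N(s,t)$ decrease, so they eventually equal $\{y\in L:\deg y<s\}$. By Lemma 2, the condition is therefore that $(y,\theta)=0$ for all $y\in L$. Since $zL\subset L$, this is equivalent to $y^T\theta\in R$ for all $y\in L$. ∎

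### Badly approximable targets

Let $\mathbb I^n=\{\theta\in K^n:\|\theta\|<1\}$ and

$$\mathrm{Bad}^\varepsilon(A)=\Big\{\theta\in\mathbb I^n:\ \liminf_{x\in R^m,\ \|x\|\to\infty}\|x\|^{m/n}\langle Ax-\theta\rangle\ge\varepsilon\Big\}.$$

Put

$$g(s)=\frac mn\,\tau(s)-s.$$

The space $N(s,t)$ is defined by $mt$ linear equations in $ns$ unknowns, so $g(s)\ge0$. We say that $g\to\infty$ *in density* if $\{s:g(s)\le C\}$ has density zero for every $C$.

**Theorem 5.**

*(a) If $l\ge1$ is an integer and $\varepsilon=q^{-l-m/n}$, then $\dim_H\mathrm{Bad}^\varepsilon(A)\ge n-1/l$.*

*(b) If $g\to\infty$ in density, then $\dim_H\mathrm{Bad}^\varepsilon(A)=n$ for $\varepsilon=q^{-1-m/n}$.*

*(c) Otherwise, $\dim_H\mathrm{Bad}^\varepsilon(A)<n$ for every $\varepsilon>0$.*

For general $m$ and $n$, the characterisation of full dimension is due to Kim, Lim and Paulin [KLP]. They state it in terms of singularity on average, allow weights and arbitrary global function fields, and use entropy for the upper bound. Our lower bound adapts the construction of [BNP]. Our upper bound is a porosity argument; compare [P] over $\mathbb R$.

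Call the coefficient vector of $z^{-j}$ in $\theta$ its $j$-th *digit*. A *cylinder of length $s$* is a subset of $\mathbb I^n$ obtained by fixing the first $s$ digits. We use two standard facts.

- If a probability measure on $E$ gives mass at most $q^{-as}$ to each cylinder of length $s$, for all large $s$, then $\dim_HE\ge a$.
- If $E$ is covered by at most $q^{as}$ cylinders of length $s$, for infinitely many $s$, then $\dim_HE\le a$.

*Proof of (a) and (b).* Suppose first that $\tau(s)=\infty$ for some $s$. Then $L$ contains some $y\ne0$ with $\deg y<s$. By Lemma 2, every $\theta$ with $(y,\theta)\ne0$ satisfies $\langle Ax-\theta\rangle\ge q^{-s}$ for all $x$. Thus every $\mathrm{Bad}^\varepsilon(A)$ contains a nonempty open set.

Now suppose that $\tau$ is finite everywhere. Put

$$s_1=1,\qquad s_{i+1}=s_i+\lfloor g(s_i)\rfloor+l,$$

and choose a nonzero $y_i\in N(s_i,\tau(s_i)-1)$. Since $\frac mn\tau(s_{i+1})\ge s_{i+1}>\frac mn\tau(s_i)$, we have $\tau(s_{i+1})-1\ge\tau(s_i)$. As $N(s_i,\tau(s_i))=\{0\}$, it follows that

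$$s_i\le\deg y_{i+1}<s_{i+1}.$$

Let $E=\{\theta\in\mathbb I^n:(y_i,\theta)=1\text{ for all }i\}$. Given the earlier digits, the $i$-th equation confines the digit in position $\deg y_i+1$ to an affine hyperplane of $\mathbb F_q^n$. These positions are distinct. Choosing each digit uniformly among its allowed values defines a probability measure on $E$. A cylinder of length $s$ has mass at most $q^{-ns+b(s)}$, where $b(s)=1+\#\{i:s_i<s\}$. Hence $\dim_HE\ge n-\delta$, where $\delta$ is the upper density of $\{s_i\}$.

We always have $\delta\le1/l$. If $g\to\infty$ in density, then $\delta=0$. Indeed, for any $C>0$, the $s_i$ with $g(s_i)\le C$ have density zero, and each of the others is followed by a gap longer than $C$. So $\delta\le1/C$.

It remains to show that $E\subset\mathrm{Bad}^\varepsilon(A)$ for $\varepsilon=q^{-l-m/n}$. Let $\theta\in E$. Lemma 2 gives $\tau_\theta(s_i)\ge\tau(s_i)$. Since $\tau_\theta$ is nondecreasing, for $s_i\le s<s_{i+1}$ we get

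$$\frac mn\tau_\theta(s)\ge s_i+g(s_i)\ge s_{i+1}-l\ge s+1-l.$$

In particular $\tau_\theta$ is unbounded, so $\langle Ax-\theta\rangle$ never vanishes. Let $x\ne0$ and write $\langle Ax-\theta\rangle=q^{-s-1}$. If $s\ge1$, then $\deg x+1\ge\tau_\theta(s)$, and therefore

$$\|x\|^{m/n}\langle Ax-\theta\rangle\ge q^{-l-m/n}.$$

For $s=0$ this inequality is trivial. This proves (a), and taking $l=1$ proves (b). ∎

*Proof of (c).* Choose $C$ such that $\{s:g(s)\le C\}$ has positive upper density, and an integer $c\ge1$ with $q^{C-c}<\varepsilon$. The intersection $D$ of this set with some residue class modulo $c$ has upper density $\delta>0$.

Let $s\in D$. Since $\tau_\theta(s)\le\tau(s)$ for all $\theta$, each cylinder of length $s$ contains the fractional part of some $Ax$ with $\|x\|^{m/n}\le q^{s+C}$. Choose one such point in each cylinder, and *mark* the subcylinder of length $s+c$ containing it. Every $\theta$ in that subcylinder satisfies

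$$\langle Ax-\theta\rangle<q^{-s-c},\qquad \|x\|^{m/n}\langle Ax-\theta\rangle\le q^{C-c}<\varepsilon.$$

Suppose that $\theta$ lies in infinitely many marked cylinders but not in the countable set $AR^m+R^n$. Then the corresponding vectors $x$ are unbounded, so $\theta\notin\mathrm{Bad}^\varepsilon(A)$. Up to a countable set, $\mathrm{Bad}^\varepsilon(A)$ is therefore contained in $\bigcup_{r\ge1}F_r$, where $F_r$ consists of the points avoiding all marked cylinders with $s\ge r$.

The blocks of positions $s+1,\dots,s+c$, for $s\in D$, are disjoint. For points of $F_r$ and $s\ge r$, one of the $q^{nc}$ values of the block is excluded once the earlier digits are given. Thus $F_r$ is covered by at most

$$q^{nJ}(1-q^{-nc})^{\#(D\cap[r,J-c])}$$

cylinders of length $J$. Hence $\dim_HF_r\le n+\delta\log_q(1-q^{-nc})$. This bound is less than $n$ and does not depend on $r$. ∎

Theorem 5 contains the four dimension theorems of [BZ].

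**[BZ, Theorem 1.3].** Part (a) gives $\dim_H\mathrm{Bad}^\varepsilon(A)\to n$ as $\varepsilon\to0$, at an explicit rate independent of $A$.

**[BZ, Theorem 1.4].** Let $d_k$ be the degrees of the best approximation vectors of $A^T$. By their definition, $\tau$ is constant for $d_k<s\le d_{k+1}$, so in this range
$$g(s)=g(d_{k+1})+d_{k+1}-s\ge d_{k+1}-s.$$
If $d_k/k\to\infty$, then $\{d_k\}$ has density zero, so $g\to\infty$ in density. Part (b) gives full dimension for all $\varepsilon\le q^{-1-m/n}$. This includes the range $\varepsilon<q^{-4-m/n}$ of [BZ], and also their range $\varepsilon\le q^{-2}$ for $m=n=1$.

**[BZ, Theorem 2.1].** Let $A=(\alpha)$ with $\alpha$ irrational, let $Q_k$ be the denominators of its convergents, and put $d_k=\deg Q_k$. It is classical that the least value of $\langle Q\alpha\rangle$ over nonzero $Q$ with $\deg Q<d_{k+1}$ is $\langle Q_k\alpha\rangle=q^{-d_{k+1}}$. So $g(s)=d_{k+1}-s$ for $d_k<s\le d_{k+1}$, and $g\to\infty$ in density exactly when $\{d_k\}$ has density zero. By (b) and (c), some $\mathrm{Bad}^\varepsilon(\alpha)$ has dimension $1$ if and only if $\|Q_k\|^{1/k}\to\infty$.

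**[BZ, Theorem 2.2].** By definition, $\alpha$ is *singular on average* if, for each $c>0$, the quantity $2^j\min_{0<\|Q\|\le2^j}\langle Q\alpha\rangle$ is at most $c$ for a set of $j$ of density one. When $q^{s-1}\le2^j<q^s$, this quantity lies between $q^{-g(s)-1}$ and $q^{-g(s)}$. Each $s$ corresponds to at least one and at most $\lceil\log_2q\rceil$ values of $j$. So singularity on average is equivalent to $g\to\infty$ in density, and hence to some $\mathrm{Bad}^\varepsilon(\alpha)$ having dimension $1$.
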